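\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{dummy}{}[section]
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\oM}{\overline{\mathcal{M}}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ot}{\bar\theta}
\newcommand{\cc}[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}

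\begin{document}

\title{Open topological recursion relations in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak, Clader, and Tessler conjectured that the open $r$-spin intersection numbers are generated by the logarithm of a solution of the linear system attached to the Gelfand--Dickey hierarchy, and they proved a topological recursion relation for its genus-one part. We extend their theorem to all genera. Whenever $2k>g$, there is a universal relation, independent of $r$, that reduces the $k$-th power of a cotangent class in genus $g$ to closed correlators and open correlators of lower genus. The relations hold for all solutions of the linear system that have a genus expansion, and for this class of solutions the bound $2k>g$ is sharp in every genus. We write the relations explicitly in genus two and three.
\end{abstract}


\maketitle

\section{Introduction}

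The integrals of cotangent classes over the moduli spaces of stable curves $\oM_{g,n}$ are governed by the KdV hierarchy, as Witten predicted~\cite{Wit91} and Kontsevich proved~\cite{Kon92}. If Witten's $r$-spin class~\cite{Wit93} is inserted in these integrals, the resulting potential
$$
\mcF^{\frac1r,c}(t^*_*,\eps)=\sum_{h\ge0}\eps^{2h-2}\mcF^{\frac1r,c}_h(t^*_*)
$$
is governed in the same way by the $r$-th Gelfand--Dickey hierarchy. This is a theorem of Faber, Shadrin, and Zvonkine~\cite{FSZ10}.

\medskip

For Riemann surfaces with boundary, the tau-function gives way to a solution of the associated linear system. The open intersection numbers of~\cite{PST14,Tes15} were described in these terms in~\cite{Bur16,BT17}, and the intersection numbers of $r$-spin disks in~\cite{BCT2}. Buryak, Clader, and Tessler conjectured that the logarithm $\phi=\sum_{g\ge0}\eps^{g-1}\phi_g$ of one particular solution, studied earlier by Bertola and Yang~\cite{BY15}, generates the open $r$-spin intersection numbers in all genera. Here $g$ is the genus of the doubled surface. As evidence, they proved in~\cite[Theorem~1]{BCT3} that $\phi_1$ satisfies the \emph{open topological recursion relation in genus one}. In the notation of Section~\ref{section:GD}, where the operator $\sT$ plays the role of a cotangent class and $\sigma$ is a boundary insertion, it reads
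\begin{equation}\label{eq:TRR1}
\cc{\sT W}_1=\frac12\cc{W\sigma}_0.
\end{equation}

\medskip

This relation is universal: its form does not depend on $r$. Brauer and Buryak~\cite{BB20} described its general solution, Alexandrov, Basalaev, and Buryak~\cite{ABB23} established it for their open descendant potentials, and Tessler and Zhao~\cite{TZ26} proved it geometrically, together with the genus-one case of the conjecture. In the closed theory, topological recursion relations are known in every genus~\cite{Get98,Ion02,FP05,LP11,CJWZ23}. We are not aware of an open counterpart in any genus greater than one.

\medskip

It is natural to ask whether such relations exist and, if so, which power of the cotangent class they require. The main results of this paper, Theorems~\ref{theorem:main} and~\ref{theorem:sharp}, answer both questions:
\begin{enumerate}
\item If $2k>g$, then $\cc{\sT^kW}_g$ is a universal polynomial in closed correlators and open correlators of genus less than $g$. This holds for every $r$ and every solution of the linear system with a genus expansion.

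\smallskip

\item If $2k\le g$, then no such polynomial is valid for all these solutions, even for one value of $r$.
\end{enumerate}
Thus, $k$ has to exceed $\lfloor g/2\rfloor$, the largest number of handles of a surface of doubled genus~$g$. For $r=2$ we obtain relations in all genera for the intersection numbers of~\cite{PST14,Tes15}.

\medskip

The proof differs from the computation with symbols in~\cite{BCT3}. We apply a differential operator to the product of two wave functions whose genus parameters are nearly opposite. Its coefficients are tautological classes, chosen in Section~\ref{section:poles} so that a sum over graphs on a conic has no poles. In Section~\ref{section:proof}, the absence of poles forces the result to vanish to order $2k+1$, and the relations follow. Section~\ref{section:sharp} proves the lower bound.

\medskip

Several ingredients come from earlier work. The operator $\sT$ is an open version of that of X.~Liu~\cite{Liu02}. The sums over graphs are those of topological recursion~\cite{Eyn14,DOSS14}, and the way we vary their data resembles the blobs of Borot and Shadrin~\cite{BS17}. The pole cancellation is modelled on the $x$--$y$ swap formula~\cite{ABDKS22}. The idea that regularity at a collision of critical points constrains tautological classes is due to Pandharipande, Pixton, and Zvonkine~\cite{PPZ15} and to Janda~\cite{Jan18}. A weighting by the genus, which we need for even $g$, also occurs in~\cite{LP11}.

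\medskip

\noindent{\bf Convention.} Repeated Greek indices are summed from $0$ to $r-2$, and $(-1)!!=1$.

\medskip

\section{The Gelfand--Dickey hierarchy and the main theorems}\label{section:GD}

We use the normalizations of~\cite{BCT3}. Fix $r\ge2$, let $T_1=x,T_2,\ldots$ be formal variables, and let $L=\d_x^r+\sum_{i=0}^{r-2}f_i\d_x^i$ be determined by
$$
\frac{\d L}{\d T_n}=\eps^{n-1}[(L^{n/r})_+,L],\quad n\ge1,\qquad L|_{T_{\ge2}=0}=\d_x^r+\eps^{-r}rx.
$$
Put $\varrho:=(-r)^{\frac{r-2}{2(r+1)}}$ and $c_a:=(-r)^{\frac{3(a+1)}{2(r+1)}-\frac12}$, so that $c_ac_{r-2-a}=\varrho$, and introduce the variables
\begin{equation}\label{eq:variables}
t^a_d:=c_a\varrho^d\prod_{i=0}^d(a+1+ri)\cdot T_{a+1+rd}\quad(0\le a\le r-2),\qquad t^{r-1}_d:=(r\varrho)^{d+1}(d+1)!\,T_{r(d+1)}.
\end{equation}
By~\cite{FSZ10}, $\exp(\mcF^{\frac1r,c})$ is a tau-function for $L$. It does not depend on the $t^{r-1}_d$. By~\cite[Lemma~4.2]{BCT19},
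\begin{equation}\label{eq:semiclassical}
\eps^n(L^{n/r})_+\in\mbC[[t^*_*,\eps]][\eps\d_x].
\end{equation}

\medskip

By a \emph{solution} we mean a series $\phi=\sum_{g\ge0}\eps^{g-1}\phi_g$, $\phi_g\in\mbC[[t^*_*]]$, such that $\Phi=e^\phi$ satisfies
\begin{equation}\label{eq:linear}
\frac{\d\Phi}{\d T_n}=\eps^{n-1}(L^{n/r})_+\Phi,\quad n\ge1.
\end{equation}
After division by $\Phi$, these become compatible evolution equations for $\eps\phi$, whose right-hand sides are differential polynomials by~\eqref{eq:semiclassical}. Hence each initial condition $\phi|_{T_{\ge2}=0}\in\eps^{-1}\mbC[[x,\eps]]$ gives a unique solution, and its Taylor coefficients are polynomials in those of the initial condition. The series considered in~\cite{BCT3} has initial condition zero. We call it the \emph{distinguished solution}.

\medskip

A \emph{vector field} is a finite combination of the $\d/\d t^a_d$ with coefficients in $\mbC[[t^*_*]]$. We denote by $\cc{V_1\cdots V_n}_g$ and $\cc{V_1\cdots V_n}^c_h$ the tensors of $n$-th partial derivatives of $\phi_g$ and $\mcF^{\frac1r,c}_h$, evaluated on the vector fields $V_1,\ldots,V_n$, $n\ge1$. These are the \emph{open} and \emph{closed correlators}. They are \emph{stable} if $g-1+n>0$ and $2h-2+n>0$, respectively. Put
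$$
\gamma_\mu:=\frac{\d}{\d t^\mu_0},\qquad\gamma^\mu:=\gamma_{r-2-\mu},\qquad\sigma:=\frac{\d}{\d t^{r-1}_0},\qquad\tau_+\frac{\d}{\d t^a_d}:=\frac{\d}{\d t^a_{d+1}},
$$
and define a $\mbC[[t^*_*]]$-linear operator on vector fields by
$$
\sT V:=\tau_+V-\cc{V\gamma^\mu}^c_0\,\gamma_\mu-\cc{V}_0\,\sigma.
$$
For $W=\d/\d t^a_p$, equation~\eqref{eq:TRR1} is exactly~\cite[Theorem~1]{BCT3}.

\medskip

A \emph{universal monomial} is a product of stable correlators, open or closed, whose arguments consist of one vector field $\sT^jW$, some vector fields $\sT^j\sigma$, and some contracted pairs $\sT^i\gamma_\mu$, $\sT^j\gamma^\mu$. It makes sense for every $r$. Its \emph{codimension} is the sum of all the exponents of $\sT$, the number of occurrences of $\sigma$, and the number of pairs.

\begin{theorem}\label{theorem:main}
Let $g\ge1$ and $2k>g$. There is a finite $\mbQ$-linear combination $E_{g,k}$ of universal monomials of codimension $k$, all of whose open factors have genus less than $g$, such that
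$$
\cc{\sT^kW}_g=E_{g,k}(W)
$$
for every $r\ge2$, every solution $\phi$, and every vector field $W$.
\end{theorem}

\begin{theorem}\label{theorem:sharp}
Let $g\ge1$, $0\le2k\le g$, and fix $r\ge2$. No finite $\mbC$-linear combination of universal monomials, of any codimensions, whose open factors have genus less than $g$, is equal to $\cc{\sT^kW}_g$ for all solutions $\phi$ and all $W$.
\end{theorem}

\medskip

Theorem~\ref{theorem:sharp} concerns relations that do not depend on the initial condition. We do not decide whether the distinguished solution alone satisfies a relation of lower order. Before the proofs, we record the first two new cases of Theorem~\ref{theorem:main} and a geometric consequence.

\begin{prop}\label{prop:low}
Every solution satisfies
\begin{align}
\cc{\sT^2W}_2={}&\frac16\cc{W\sigma\sigma}_0+\frac7{12}\cc{W\sigma}_0\cc{\sigma}_1-\frac1{12}\cc{W}_1\cc{\sigma\sigma}_0+\frac1{24}\cc{W\gamma^\alpha\gamma^\beta}^c_0\cc{\gamma_\alpha\gamma_\beta}_0,\label{eq:TRR2}\\
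\cc{\sT^2W}_3={}&\frac12\cc{\sT W\,\sigma}_2+\cc{\sT W}_2\cc{\sigma}_1-\frac1{12}\cc{W\sigma\sigma}_1-\frac13\cc{W\sigma}_1\cc{\sigma}_1\label{eq:TRR3}\\
&-\frac16\cc{W}_1\cc{\sigma\sigma}_1-\frac13\cc{W}_1\cc{\sigma}_1^2+\cc{\sT W\,\gamma^\alpha}^c_1\cc{\gamma_\alpha}_1\notag\\
&+\frac1{12}\cc{W\gamma^\alpha\gamma^\beta}^c_0\Big(\cc{\gamma_\alpha\gamma_\beta}_1+2\cc{\gamma_\alpha}_1\cc{\gamma_\beta}_1\Big).\notag
\end{align}
\end{prop}

\begin{cor}
Let $\mcF^o_g(t_0,t_1,\ldots,s)$ be the generating series of the open intersection numbers of~\cite{PST14,Tes15}. For $2k>g\ge1$ and $p\ge0$, Theorem~\ref{theorem:main} expresses $\d\mcF^o_g/\d t_{p+k}$ as a polynomial in $\d\mcF^o_g/\d t_0,\ldots,\d\mcF^o_g/\d t_{k-1}$, $\d\mcF^o_g/\d s$, and the derivatives of the closed potentials and of $\mcF^o_0,\ldots,\mcF^o_{g-1}$.
\end{cor}
\begin{proof}
For $r=2$, the distinguished solution restricts to $\mcF^o$ at $t^0_d=t_d$, $t^1_d=\delta_{d,0}s$~\cite{BT17}. The derivatives along $t^1_d$, $d\ge1$, are eliminated by $\frac{\d\Phi}{\d t^1_d}=\frac{\eps^d}{(d+1)!}\sigma^{d+1}\Phi$, which follows from~\eqref{eq:linear}.
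\end{proof}

For example, \eqref{eq:TRR3} with $W=\d/\d t_2$ gives $\langle\tau_4\rangle^o_3=\frac12\langle\tau_3\sigma\rangle^o_2-\frac1{12}\langle\tau_2\sigma^2\rangle^o_1=\frac7{48}-\frac1{12}=\frac1{16}$, in agreement with the open KdV equations.

\medskip

\section{Cancelling poles with tautological classes}\label{section:poles}

This section does not involve $r$. Let $R^*(\oM_{h,n})\subset H^{2*}(\oM_{h,n},\mbQ)$ be the tautological ring. Let $R_0^*(\oM_{h,n})$ be the subspace spanned by the push-forwards of monomials in $\psi$-classes under gluing maps. We extend scalars without comment.

\subsection{Sums over graphs}

A \emph{curve datum} consists of an open set $U\subset\mbC$ with coordinate $Y$, a holomorphic function $X$ on $U$, a finite set $P$ of simple critical points of $X$, and a symmetric holomorphic function $b$ on $U\times U$. Put $G(Y,Y'):=\log(Y-Y')+b(Y,Y')$. Near $p\in P$, choose a coordinate $z=z_p$ with $X=X(p)+z^2/2$, and define
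$$
\mcL_p\Big(\sum_{l\ge0}a_lz^l\Big):=\sum_{j\ge0}(2j+1)!!\,a_{2j+1}\psi^j.
$$
Thus $\mcL_p\chi$ is the formal expansion of $(2\pi\psi)^{-1/2}\int e^{-z^2/2\psi}d\chi$. We write $\mcL'_p$ when this operation is applied to a primed variable. It kills even functions of $z$, and
\begin{equation}\label{eq:Laplace}
\mcL_p\Big(\int\chi\,dX\Big)=\psi\,\mcL_p\chi,\qquad\mcL'_p\log(z-z')=-\sum_{j\ge0}\frac{(2j-1)!!}{z^{2j+1}}\psi^j.
\end{equation}
Write $\mcL_pY=y_p\exp\big(-\sum_{j\ge1}k_{p,j}\psi^j\big)$ with $y_p\in\mbC^*$.

\medskip

Given functions $\chi_1,\ldots,\chi_n$ holomorphic near $P$, define $\Omega_{h,n}(\chi_1,\ldots,\chi_n)\in R^*(\oM_{h,n})$ as a sum over stable graphs with vertices colored by $P$. A graph contributes the push-forward of the product of the following factors, divided by the number of its automorphisms:
\begin{itemize}
\item $y_p^{2-2h_v-n_v}\exp\big(\sum_jk_{p,j}\kappa_j\big)$ for a vertex of color $p$, genus $h_v$, and valence $n_v$;
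\item $\mcL_p\mcL'_q\big(G-\delta_{p,q}\log(z_p-z_p')\big)$ for an edge between the colors $p$ and $q$;
\item $\mcL_p\chi_i$ for the $i$-th leg, if it is attached to the color $p$.
\end{itemize}
The result does not depend on the signs of the $z_p$.

\begin{lemma}\label{lemma:polynomial}
Let $\rho\ge3$, and let $X=Y^\rho+\sum_{j=1}^{\rho-1}a_jY^j/j!$ have simple nonzero critical points. Take $P$ to be the set of all critical points and $b=0$. For fixed $\chi_i\in\mbC[Y,Y^{-1}]$, we have
$$
\Omega_{h,n}(\chi_1,\ldots,\chi_n)\in R^*(\oM_{h,n})\otimes\mbC[a_1^{\pm1},a_2,\ldots,a_{\rho-1}].
$$
\end{lemma}
\begin{proof}
After a translation of $Y$, the polynomial $X$ is a semisimple point of the Frobenius manifold $A_{\rho-1}$. Its tangent algebra is $\mbC[Y]/(X')$ with the residue pairing, and the idempotent at $p$ has square length $1/X''(p)=y_p^2$. The flat coordinates are polynomials in the $a_j$. The flat vector fields are represented by polynomials $\varphi_0,\ldots,\varphi_{\rho-2}\in\mbC[a_*][Y]$, where $\varphi_i$ is monic of degree $i$.

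We use two known facts. First, Witten's $\rho$-spin class shifted to a point of $A_{\rho-1}$ is polynomial in the flat coordinates of the point. At a semisimple point, Teleman's theorem~\cite{Tel12} identifies it with the action of the homogeneous $R$-matrix on its degree-zero part~\cite[Sections~1 and~2]{PPZ15}. Second, this $R$-matrix is given by oscillatory integrals~\cite{Giv03}: in the basis of normalized idempotents, $R^{-1}(\psi)\varphi_i$ has the components $\mcL_p\int\varphi_i\,dY$. Both statements hold up to constant rescalings, which do not affect polynomiality.

The graph sum for this action has the vertex and leg factors of $\Omega_{h,n}\big(\int\varphi_{i_1}dY,\ldots,\int\varphi_{i_n}dY\big)$. It also has the same edge factors (see also~\cite{DNOPS19}). Indeed, the inverse of the residue pairing, multiplied by $dY\,dY'$, is
$$
\frac{X'(Y)-X'(Y')}{Y-Y'}dY\,dY'=-dX(Y)\,d'G-dG\,dX(Y').
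$$
If $G$ is replaced by $\log(z-z')$, the right-hand side becomes $dz\,dz'$. By~\eqref{eq:Laplace}, the double Laplace transform of this form is therefore $\delta_{p,q}$ minus $\psi+\psi'$ times our edge factor, as required.

So the claim holds for the arguments $\int\varphi_i\,dY$. Over $\mbC[a_1^{\pm1},a_2,\ldots,a_{\rho-1}]$, any Laurent polynomial $d\chi/dY$ can be written as $\sum_i\beta_i\varphi_i+\widetilde\chi X'$ with $\widetilde\chi$ a Laurent polynomial. Then $\mcL_p\chi=\sum_i\beta_i\mcL_p\int\varphi_i\,dY+\psi\mcL_p\widetilde\chi$. We iterate and use that $\psi$ is nilpotent.
\end{proof}

\medskip

\subsection{Regular systems}

A \emph{type} is a pair $(h,n)$ of nonnegative integers with $2h+n\ge1$. We order types by $2h+n$, and then by $h$. An \emph{operator of type $(h,n)$} is a finite $S_n$-invariant sum of terms
$$
\alpha\cdot a(Y)\,\d_1^{j_1}\cdots\d_n^{j_n},\qquad j_1,\ldots,j_n\ge1,
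$$
where $a$ is meromorphic and $\alpha\in R^*(\oM_{h,n+1})$, with markings $0,\ldots,n$. It acts on a function of $Y_1,\ldots,Y_n$ by differentiating with $\d_i=\d/\d Y_i$ and then setting all $Y_i$ equal to $Y$. For the type $(0,1)$, the class $\alpha$ is replaced by a formal symbol of degree $-1$, and gluing with this symbol is the identity. A \emph{system} $C=(C_{h,n})$ consists of an operator of each type.

\medskip

Given a curve datum and functions $\chi_i$ holomorphic on $U$, define a meromorphic function $[C]_{h,m}(\chi_1,\ldots,\chi_m)$ of $Y$, with values in $R^*(\oM_{h,m+1})$, as a sum over connected graphs of genus $h$ with legs $0,\ldots,m$. The vertex carrying the leg $0$ is the \emph{root}. All other vertices are stable and colored, and they and the edges and legs not meeting the root have the same factors as before. If the root has genus $h_0$ and $n_0$ further half-edges, we attach variables $Y_1,\ldots,Y_{n_0}$ to these half-edges and apply $C_{h_0,n_0}$ to the product of the following factors:
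\begin{itemize}
\item $\chi_i(Y_s)$ for the $i$-th leg, if it is attached to the root;
\item $b(Y_s,Y_{s'})$ for a loop at the root;
\item $\mcL_p'G(Y_s,Y')$ for an edge to a vertex of color $p$, with $\psi$ taken at that vertex.
\end{itemize}
Note that $[C]_{h,m}-C_{h,m}$ involves only operators of types smaller than $(h,m)$. We say that $C$ is \emph{regular} for the datum if the functions $[C]_{h,m}(\chi_1,\ldots,\chi_m)$ never have poles at $P$. For $p\in P$, let $[C]^p$ denote the same sum for the datum with $P=\{p\}$ and $b=0$, defined on germs at $p$.

\begin{lemma}\label{lemma:local}
Suppose that $[C]^p_{h',m'}$ has no pole at $p$ for all $(h',m')<(h,m)$ and all germs. Then $[C]_{h,m}(\chi_1,\ldots,\chi_m)-[C]^p_{h,m}(\chi_1,\ldots,\chi_m)$ has no pole at $p$.
\end{lemma}
\begin{proof}
The polar part of $[C]^p_{h',m'}$ depends only on a finite jet of $\chi_1(Y_1)\cdots\chi_{m'}(Y_{m'})$. So the hypothesis remains true if this product is replaced by any holomorphic germ in $m'$ variables.

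Consider the edges each of whose ends is the root or a vertex of color $p$. Split the factor of each of them into the contribution of $b$ and the rest, and call the edge \emph{singular} if it carries the rest. Let $\Gamma_0$ be the subgraph formed by the root and everything connected to it by singular edges. Fix the graph obtained by contracting $\Gamma_0$, and sum over $\Gamma_0$. The result is $[C]^p_{h',m'}$ applied to a product of functions $\chi_i$, $b$, $\mcL'_pb$, and $\mcL'_qG$ with $q\ne p$, and glued to classes independent of $Y$. All these functions are holomorphic near $p$. If $\Gamma_0$ is the whole graph, we get $[C]^p_{h,m}$. Otherwise $(h',m')<(h,m)$, and the contribution has no pole.
\end{proof}

\medskip

Put $X_j:=d^jX/dY^j$ and $\mcJ:=\mbQ[X_1^{\pm1},X_2,X_3,\ldots]$. Give $X_j$ the weight $j$ and $\d_i$ the weight~$1$. The point of the next statement is that $X_2$ is not inverted.

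\begin{prop}\label{prop:local}
Let $A$ be an operator of type $(h_0,n_0)$ and weight $e$ with constant rational coefficients. There is a system $C$ with coefficients in $\mcJ$ that is regular for every curve datum, vanishes in types smaller than $(h_0,n_0)$, has $C_{h_0,n_0}=A$, and has $C_{h,n}$ of weight $e+(2h+n)-(2h_0+n_0)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:local}, it is enough to make all the $[C]^p_{h,n}$ regular. We proceed by induction on the type. Let $(h,n)>(h_0,n_0)$ and put $E:=[C]^p_{h,n}-C_{h,n}$, which is already defined. This is a Laurent series in $Y-p$. Its coefficients are multilinear in the derivatives $\chi_i^{(j)}(p)$, $j\ge1$, and polynomial in $X_2(p)^{\pm1},X_3(p),\ldots$. No square root of $X_2(p)$ occurs, since the sign of $z_p$ is irrelevant.

The equation $X_1(p)=0$ gives $p-Y=-X_1/X_2+\ldots\in X_1\mbQ[X_2^{\pm1},X_3,\ldots][[X_1]]$, where the $X_j$ are evaluated at $Y$. Re-expanding everything at $Y$, we find operators $E_j$ of type $(h,n)$, with coefficients in $\mbQ[X_2^{\pm1},X_3,\ldots]$, such that $E-\sum_{j=-M}^{-1}X_1^jE_j$ has no pole at $p$. Put
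$$
C_{h,n}:=-\sum_{j=-M}^{-1}X_1^jE_j.
$$
Replacing $Y$ by $cY$ multiplies the factor of a colored vertex by $c^{-(2h_v-2+n_v)}$ and preserves the edge factors. Hence $C_{h,n}$ has the stated weight.

\medskip

It remains to show that the $E_j$ contain no negative powers of $X_2$. Take the datum of Lemma~\ref{lemma:polynomial}, with $\rho$ larger than all the indices of the $X_i$ occurring in the $E_j$. Fix polynomials $\chi_i$, and let $\widetilde E(Y):=([C]_{h,n}-C_{h,n})(\chi_1,\ldots,\chi_n)$ for this datum. When the root is removed from a graph, the components of the remainder sum to classes $\Omega$. At $Y=0$, the arguments of these classes are the $\chi_i$ and the negative powers of $Y'$. By Lemma~\ref{lemma:polynomial} and the induction hypothesis,
$$
\widetilde E(0)\in R^*(\oM_{h,n+1})\otimes\mbC[a_1^{\pm1},a_2,\ldots,a_{\rho-1}].
$$
Now fix generic $a_2,\ldots,a_{\rho-1}$ and let $a_1\to0$. All critical points stay simple, and one of them, $p$, tends to $0$. The function $\widetilde E-\sum_jX_1^jE_j(\chi_1,\ldots,\chi_n)$ is meromorphic in $(Y,a_1)$ near $(0,0)$, with a possible pole only along $Y=p$. By Lemma~\ref{lemma:local}, this pole is absent. At $Y=0$ we have $X_i=a_i$ for $i<\rho$. So $E_j(\chi_1,\ldots,\chi_n)|_{Y=0}$ is the coefficient of $a_1^j$ in $\widetilde E(0)$, which is a polynomial in $a_2,\ldots,a_{\rho-1}$. Taking monomials for the $\chi_i$ isolates each coefficient of $E_j$, and the proposition is proved.
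\end{proof}

\medskip

\subsection{A family of conics}

Let $z_1,z_2$ be coordinates on $\mbC^2$, and put $\theta:=z_1-z_2$, $\ot:=z_1+z_2$. For $u=\lambda_1-\lambda_2\ne0$ and small $\nu$, consider the conic $\theta\ot=2u$ with the functions
$$
X=\frac{z_1^2}2-\lambda_1=\frac{z_2^2}2-\lambda_2,\qquad Y=\theta+\nu\ot,\qquad G=\log\frac{\theta-\theta'}{\theta+\theta'}.
$$
For $i=1,2$, let $p_i$ be either of the two points where $z_i=0$. Small neighborhoods of $p_1$ and $p_2$ form a curve datum with $z_{p_i}=z_i$. Near $p_i$, the other coordinate is an even function of $z_i$. Since
$$
Y=(\nu+1)z_1+(\nu-1)z_2,\qquad\frac{\theta-\theta'}{\theta+\theta'}=-\frac{z_1-z_1'}{z_2+z_2'}=-\frac{z_2-z_2'}{z_1+z_1'},
$$
the graph sum simplifies as follows:
\begin{equation}\label{eq:rules}
\parbox{0.85\textwidth}{Edges between colored vertices contribute zero. A vertex of color $p_i$ contributes $y_i^{2-2h_v-n_v}$, where $y_1=\nu+1$ and $y_2=\nu-1$. An edge from the root to such a vertex contributes $-\sum_j(2j-1)!!\,z_i^{-2j-1}\psi^j$.}
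\end{equation}

\medskip

From now on we work modulo $\nu^2$. Put
$$
B:=\mbQ[\theta,\ot]\oplus\frac\nu\theta\mbQ[\theta,\ot],\qquad B':=B[(z_1z_2)^{-1}].
$$
Let $D$ be the derivation $\theta\,d/d\theta$ along the conics. Then $D\ot=-\ot$ and $DX=-z_1z_2$, and $D$ preserves $\theta^jB$ and $\theta^jB'$. We have $d/dY=(\theta-\nu\ot)^{-1}D$, where $(\theta-\nu\ot)/\theta$ is a unit of $B$. Therefore,
\begin{equation}\label{eq:jets}
X_j\in\theta^{-j}B\quad(j\ge1),\qquad X_1^{-1}\in\theta B'.
\end{equation}
Also, $b=-\log(\theta+\theta')-\log(1-2\nu u/\theta\theta')$. So the restriction of $D^i(D')^jb$ to the diagonal lies in $\mbQ+\mbQ\,\nu\ot/\theta\subset B$ for $i,j\ge1$.

\medskip

We write operators in terms of $D_1,\ldots,D_n$. A system is \emph{admissible} if the coefficients of each $C_{h,n}$ lie in $\theta^{1-2h-n}B'$. It is \emph{regular} if it is regular, to first order in $\nu$, for all the above data. We give $\theta$ and $\ot$ degree $1$, a class in $R^d$ degree $2d$, and $\nu$ and $D$ degree $0$.

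\begin{prop}\label{prop:conic}
There is a regular admissible system $C$ with $C_{0,1}=D_1$ such that $C_{h,n}$ has degree $-1-n$ and involves only classes from $R_0^*$. For odd polynomials $\chi_i\in\mbQ[z_1,z_2]$ it satisfies
\begin{equation}\label{eq:bound}
[C]_{h,m}(\chi_1,\ldots,\chi_m)\in R^*(\oM_{h,m+1})\otimes\theta^{1-2h-m}B.
\end{equation}
\end{prop}
\begin{proof}
First, any operator $A$ of type $(h_0,n_0)$ with coefficients in $\theta^{1-2h_0-n_0}B$ is the first nonzero term of a regular admissible system. To see this, rewrite $A$ in terms of the $\d_i$. It becomes a sum of terms $aA'$, where $A'$ has constant coefficients and weight $e$, and $a\in\theta^{e+1-2h_0-n_0}B$. Apply Proposition~\ref{prop:local} to each $A'$, multiply by $a$, and add. The result is admissible by~\eqref{eq:jets}. In particular, there is a regular admissible system with $C_{0,1}=D_1$.

\medskip

Next we remove the $\kappa$-classes. Choose graded $S_n$-equivariant projections $\pi\colon R^*\to R_0^*$. Suppose that the operators of types smaller than $(h,n)$ involve only $R_0^*$. By~\eqref{eq:rules}, so does $[C]_{h,n}-C_{h,n}$. Hence $A:=(1-\pi)C_{h,n}=(1-\pi)[C]_{h,n}$ takes holomorphic functions to holomorphic functions. Its coefficients then have no pole along $z_1z_2=0$, so they lie in $\theta^{1-2h-n}B$. We subtract from $C$ a regular admissible system that starts with $A$, and pass to the next type.

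\medskip

Now rescale $z_i$ by $c$ and $R^d$ by $c^{2d}$, and replace each $\chi(z_1,z_2)$ by $c^{-1}\chi(cz_1,cz_2)$. By~\eqref{eq:rules}, the only effect on the graph sum, apart from the rescaling of $C$ itself, is a factor $c$ for each of the $n_0$ half-edges at the root. Therefore the part of $C$ in which $\deg C_{h,n}+n=-1$ is again regular. It contains $C_{0,1}$, and we replace $C$ by it.

\medskip

Finally, for an odd polynomial $\chi$, the coefficients of $\mcL_{p_i}\chi$ lie in $\mbQ[u]$. A root of type $(h_0,n_0)$ in a graph of type $(h,m)$ has $2h_0+n_0\le2h+m$. So the left-hand side of~\eqref{eq:bound} has coefficients in $\theta^{1-2h-m}B'$. It has no pole along $z_1z_2=0$, which proves~\eqref{eq:bound}.
\end{proof}

\medskip

\section{The topological recursion relations}\label{section:proof}

Fix $r$ and a solution $\phi$. The operator $\sT$ and the open correlators always refer to $\phi$.

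\subsection{The wave function}

Let $c_{h,n}$ be Witten's $r$-spin cohomological field theory, extended by zero to the index $r-1$. Identify $\d/\d t^a_d$ with the insertion $e_a\psi^d$, and put $t(\psi):=\sum t^a_de_a\psi^d$. For $2h-2+n>0$, define
$$
\Lambda_{h,n}(V_1,\ldots,V_n):=\sum_{m\ge0}\frac1{m!}\pi_{m*}\,c_{h,n+m}\big(V_1,\ldots,V_n,t(\psi),\ldots,t(\psi)\big)\in H^*(\oM_{h,n})[[t^*_*]],
$$
where $\pi_m$ forgets the last $m$ points. We need three standard properties~\cite{KM98,Get98,Liu02}. The integral of $\Lambda_{h,n}$ is the closed correlator. Multiplication by $\psi_i$ replaces $V_i$ by $\sT V_i$. The pull-back under a gluing map is a product of classes $\Lambda$, contracted with $\gamma_\mu\otimes\gamma^\mu$ at each node. In particular, the integral of $\Lambda_{h,n}$ against a class in $R_0^*$ is a universal polynomial in stable closed correlators.

\medskip

The system~\eqref{eq:linear} is satisfied by the wave function $\Psi=e^S$ (see~\cite{Dic03}), where
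$$
S=\eps^{-1}\sum_{n\ge1}T_n\zeta^n+\mcF^{\frac1r,c}(t+\eps f,\eps)-\mcF^{\frac1r,c}(t,\eps),\qquad f:=-\sum_{r\nmid n}\frac1{n\zeta^n}\frac{\d}{\d T_n}.
$$
Put $\lambda:=\zeta^r/(r\varrho)$, and denote $\d/\d\lambda$ by a prime. Let $\xi_V$ be the derivative of $\sum T_n\zeta^n$ along $V$. From~\eqref{eq:variables} we get
\begin{equation}\label{eq:xi}
\xi_\sigma=\lambda,\qquad\xi'_{\tau_+V}=\xi_V,\qquad f=\sum_{d\ge0}\big((-\d_\lambda)^{d+1}\xi_{\gamma_\mu}\big)\tau_+^d\gamma^\mu.
\end{equation}
Put $\omega_V(\lambda):=\xi_V+\cc{Vf}^c_0$ and $I:=\omega'_{\gamma_\mu}\gamma^\mu$.

\begin{lemma}\label{lemma:omega}
We have $\omega'_{\sT V}=\omega_V-\cc{V}_0$. In a stable closed correlator, $f$ can be replaced by $-I-\sT f'$, and hence by $\sum_{j\ge0}(-1)^{j+1}\omega^{(j+1)}_{\gamma_\mu}\sT^j\gamma^\mu$.
\end{lemma}
\begin{proof}
By~\eqref{eq:xi}, $\tau_+f'=-f-\xi'_{\gamma_\mu}\gamma^\mu$. The genus-zero identity
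$$
\cc{\tau_+V\;f'}^c_0+\cc{V\;\tau_+f'}^c_0=\cc{V\gamma^\mu}^c_0\cc{\gamma_\mu f'}^c_0
$$
then gives $\omega'_{\tau_+V}=\omega_V+\cc{V\gamma^\mu}^c_0\,\omega'_{\gamma_\mu}$. Together with $\omega_\sigma=\lambda$, this is the first claim. The formula for $\tau_+f'$ also gives $\sT f'=-f-I$ modulo $\sigma$. We iterate this, using that $\psi$-classes are nilpotent.
\end{proof}

\medskip

\subsection{Two copies of the linear system}

Put
$$
\eps_1:=\frac{\eps}{\nu+1},\qquad\eps_2:=\frac{\eps}{\nu-1}.
$$
For each vector field $V$, introduce commuting symbols $V^{(1)}$ and $V^{(2)}$, linear in $V$. For $\varphi=\phi$ or $\varphi=S$, let
$$
K_\varphi(V_1,\ldots,V_n):=\eps^n\,d^n\varphi(V_1,\ldots,V_n)-\delta_{n,1}\cc{V_1}_0+\sum_{2h-2+n>0}\eps^{2h-2+n}\cc{V_1\cdots V_n}^c_h,
$$
where $d^n\varphi$ is the tensor of $n$-th derivatives. Explicitly,
\begin{align}
K_\phi&=\sum_{g-1+n>0}\eps^{g-1+n}\cc{V_1\cdots V_n}_g+\sum_{2h-2+n>0}\eps^{2h-2+n}\cc{V_1\cdots V_n}^c_h,\label{eq:Kphi}\\
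K_S&=\delta_{n,1}\big(\omega_{V_1}-\cc{V_1}_0\big)+\sum_{\substack{h,m\ge0\\2h-2+n+m>0}}\frac{\eps^{2h-2+n+m}}{m!}\cc{V_1\cdots V_nf^m}^c_h.\label{eq:KS}
\end{align}
For a monomial $Q$ in the symbols, define $\mbE_\varphi Q$ by summing over the partitions of its factors into blocks on which the superscript is constant. A block with superscript $i$ contributes $K_\varphi$ with $\eps$ replaced by $\eps_i$. If $\varphi=S$, we also replace $\lambda$ by $\lambda_i$, where $\lambda_2=\lambda$ and $\lambda_1=\lambda+u$, and expand in $u$. We extend $\mbE_\varphi$ linearly to power series in $\eps$ and $\nu$ whose coefficients are polynomials in the symbols. Thus
$$
\mbE_\phi Q\in\mbC[[t^*_*,\eps]][\nu]/(\nu^2),\qquad\mbE_SQ\in\mbC[[t^*_*]]((\zeta^{-1}))[[u,\eps]][\nu]/(\nu^2).
$$
Let $\mfm$ be the ideal $(\eps,\nu)$ in the first ring and $(u,\eps,\nu)$ in the second. Write $V_\pm:=V^{(1)}\pm V^{(2)}$. By~\eqref{eq:KS},
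\begin{equation}\label{eq:u}
\mbE_S(\sigma_-Q)=u\,\mbE_SQ.
\end{equation}

\begin{lemma}\label{lemma:transfer}
If $\mbE_SQ\in\mfm^N$, then $\mbE_\phi Q\in\mfm^N$. The same is true if the last sum is omitted from the definition of $K_\varphi$.
\end{lemma}
\begin{proof}
The sum over partitions of the terms $\eps^nd^n\varphi$ is $e^{-\varphi}\eps^nd^n(e^\varphi)$, and the other terms of $K_\varphi$ do not depend on $\varphi$. So $\mbE_\varphi Q$ is obtained by applying a fixed differential operator, in two sets of variables, to the product of the two copies of $e^\varphi$, dividing by this product, and identifying the variables. By~\eqref{eq:linear} and~\eqref{eq:semiclassical}, we can replace this operator by one that involves only $p_i:=\eps_i\d_x$, acting on the $i$-th copy. Its symbol $M\in\mbC[[t^*_*]][p_1,p_2][[\eps]][\nu]/(\nu^2)$ is the same for $\phi$ and for $S$. Let $v_i$ be the $i$-th copy of $\eps\d_x\varphi$. By Taylor's formula,
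\begin{equation}\label{eq:symbol}
\mbE_\varphi Q=\left.\exp\Big(\sum_{i=1,2}\sum_{n\ge2}\frac{\eps_i^{n-1}}{n!}(\d_x^{n-1}v_i)\,\d_{p_i}^n\Big)M\right|_{p_i=v_i}.
\end{equation}

Use the coordinates $p=p_2$ and $q=p_1-p_2$, so that $\d_{p_1}=\d_q$ and $\d_{p_2}=\d_p-\d_q$. The difference $v_1-v_2$ and its $x$-derivatives lie in $\mfm$, and $\eps_2\equiv-\eps_1$ modulo $\eps\nu$. So the coefficient of $\d_q^n$ in the $n$-th term of the exponent lies in $\eps^{n-1}\mfm$. The rest of that term is divisible by $\eps^{n-1}$ and has order less than $n$ in $\d_q$. Hence the exponent preserves the powers of the ideal generated by $q$ and $\mfm$. In particular, $M\in(q,\eps,\nu)^N$ implies $\mbE_\phi Q\in\mfm^N$.

It remains to show that $\mbE_SQ\in\mfm^N$ implies $M\in(q,\eps,\nu)^N$. Take the homogeneous part of $M$ of lowest degree in $q,\eps,\nu$, and let $\eps^jM_0(p,q,\nu)$ be its term with the lowest power of $\eps$. The exponent in~\eqref{eq:symbol} is divisible by $\eps$. So the part of $\mbE_SQ$ of the same degree starts with $\eps^jM_0(v,v'u,\nu)$, where $v=(\eps\d_xS)|_{\eps=0}=\zeta+O(\zeta^{-1})$. This is nonzero, since $v$ is transcendental over $\mbC[[t^*_*]]$ and $v'$ is invertible.
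\end{proof}

\medskip

\subsection{The relations in all genera}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $C$ be the system of Proposition~\ref{prop:conic}. Let $\widetilde C_{h,n}$ be the part of $[C]_{h,n}$ given by the graphs with no colored vertex. It is an operator of the same degree as $C_{h,n}$, with classes in $R_0^*$. Substitute $\ot=2u/\theta$ and expand in $\theta^{-1}$. This maps $B'$ to $\mbQ[u,\nu]((\theta^{-1}))/(\nu^2)$. Define
\begin{gather*}
\sN_V:=-\sum_{i=1,2}\sum_{j\ge0}\frac{(2j-1)!!}{z_i^{2j+1}}(\sT^jV)^{(i)},\\
\sR:=D\sN_W+\sum_{2h+n\ge2}\frac{\eps^{2h+n-1}}{n!}\int_{\oM_{h,n+1}}\widetilde C_{h,n}(\sN_{\gamma_{\mu_1}},\ldots,\sN_{\gamma_{\mu_n}})\,\Lambda_{h,n+1}(W,\gamma^{\mu_1},\ldots,\gamma^{\mu_n}).
\end{gather*}
Let $\sP_k$ be the coefficient of $\theta^{-2k-1}$ in $\sR$, with $u$ replaced by $\sigma_-$. We claim that
\begin{equation}\label{eq:claim}
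\mbE_S\sP_k\in\mfm^{2k+1}.
\end{equation}
By~\eqref{eq:u}, the left-hand side is the coefficient of $\theta^{-2k-1}$ in $\mbE_S\sR$.

\medskip

We first compute the contribution $\chi_V$ of the first term of~\eqref{eq:KS} to $\mbE_S\sN_V$. Put
$$
F(w):=\sum_{j\ge0}\frac{(2j-1)!!}{w^{2j+1}}\Big(\omega_{\sT^jV}\big(w^2/2-X\big)-\cc{\sT^jV}_0\Big),\qquad\text{so that}\quad\chi_V=F(-z_2)-F(z_1).
$$
By Lemma~\ref{lemma:omega}, the derivative of $F$ telescopes to $\omega'_V(w^2/2-X)$. Hence
$$
\chi_V=\int_{z_1}^{-z_2}\omega_V'\Big(\frac{w^2}2-X\Big)dw=\sum_{l\ge0}\omega_V^{(l+1)}(\lambda_2)\,\chi_{[l]},\qquad\chi_{[l]}:=\frac1{l!}\int_{z_1}^{-z_2}\Big(\frac{w^2-z_2^2}2\Big)^ldw.
$$
Each $\chi_{[l]}$ is an odd polynomial in $z_1,z_2$. Its expansion in $\theta^{-1}$ is divisible by $u^{l+1}$, so the sum converges $u$-adically, and so do the sums below. Near $p_i$, the odd part of $\chi_V$ is
$$
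-\int_0^{z_i}\omega'_V\Big(\lambda_i+\frac{w^2-z_i^2}2\Big)dw=\sum_{j\ge0}(-1)^{j+1}\omega_V^{(j+1)}(\lambda_i)\frac{z_i^{2j+1}}{(2j+1)!!}.
$$
Therefore $\mcL_{p_i}\chi_V=\sum_j(-1)^{j+1}\omega_V^{(j+1)}(\lambda_i)\psi^j$. By Lemma~\ref{lemma:omega}, inserting $(\mcL_{p_i}\chi_{\gamma_\mu})\gamma^\mu$ in a class $\Lambda$ is the same as inserting $f(\lambda_i)$.

\medskip

Now expand $\mbE_S\sR$ using~\eqref{eq:KS}. A block that contributes the first term of~\eqref{eq:KS} is a leg $\chi$ at the root. A block with superscript $i$ that contributes a stable correlator is a vertex of color $p_i$. This vertex has $m$ legs $\mcL_{p_i}\chi$ and the factor $\eps_i^{2h-2+n+m}=(\eps/y_i)^{2h-2+n+m}$, and it is joined to the root by $n$ edges whose factors are read off from $\sN$. These are exactly the rules~\eqref{eq:rules}, while the loops at the root are contained in $\widetilde C$. By the gluing property of $\Lambda$,
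$$
\mbE_S\sR=D\chi_W+\sum_{2h+m\ge2}\frac{\eps^{2h+m-1}}{m!}\int_{\oM_{h,m+1}}[C]_{h,m}(\chi_{\gamma_{\mu_1}},\ldots,\chi_{\gamma_{\mu_m}})\,\Lambda_{h,m+1}(W,\gamma^{\mu_1},\ldots,\gamma^{\mu_m}).
$$
By~\eqref{eq:bound}, this is a power series in the four quantities
$$
\theta,\qquad\ot=\frac{2u}\theta,\qquad\frac\eps\theta,\qquad\frac\nu\theta,
$$
with coefficients in $\mbC[[t^*_*]]((\zeta^{-1}))$. A monomial that contributes to $\theta^{-2k-1}$ has total degree at least $2k+1$ in the last three. This proves~\eqref{eq:claim}. By Lemma~\ref{lemma:transfer},
\begin{equation}\label{eq:vanishing}
\mbE_\phi\sP_k\in(\eps,\nu)^{2k+1}.
\end{equation}

\medskip

By~\eqref{eq:Kphi}, each coefficient of $\mbE_\phi\sP_k$ is a finite rational combination of universal monomials, and this combination does not depend on $r$, $\phi$, or $W$. The monomials have codimension $k$. Indeed, since $\deg\widetilde C_{h,n}=-1-n$, the series $\sR$ is homogeneous of degree $-1$ if $u$, $\sT$, and each contracted pair are given degree $2$.

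Every term of~\eqref{eq:Kphi} is divisible by $\eps$, and an open correlator of genus $g'$ with $n$ arguments comes with $\eps^{g'-1+n}$. So an open correlator of genus at least $g$ can occur in the coefficient of $\eps^g$ only as the sole factor, with one argument and genus exactly $g$. It must then come from $D\sN_W$ at $u=0$, where the coefficient of $\theta^{-2k-1}$ is $2^{2k+1}(2k+1)!!\,(\sT^kW)_-$. Thus the only such term is
$$
2^{2k+1}(2k+1)!!\,(\eps_1^g-\eps_2^g)\cc{\sT^kW}_g,\qquad\text{where}\quad\eps_1^g-\eps_2^g=\begin{cases}2\eps^g,&\text{if $g$ is odd},\\-2g\,\nu\eps^g,&\text{if $g$ is even}.\end{cases}
$$
For $2k>g$, the coefficients of both $\eps^g$ and $\nu\eps^g$ in $\mbE_\phi\sP_k$ vanish by~\eqref{eq:vanishing}. We take the first for odd $g$ and the second for even $g$, and the theorem is proved.
\end{proof}

\medskip

\subsection{Genus two and three}

In low genus it is shorter to exhibit an operator and check it directly. In this subsection we omit the last sum from the definition of $K_\varphi$.

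\begin{proof}[Proof of Proposition~\ref{prop:low}]
Put $A^{\alpha\beta}:=\cc{W\gamma^\alpha\gamma^\beta}^c_0$ and
$$
Q:=(\sT^2W)_--\frac12\sigma_-(\sT W)_++\frac1{12}\sigma_-^2W_--\frac\eps{12}A^{\alpha\beta}(\gamma_\alpha)_-(\gamma_\beta)_--\eps^2\cc{\sT W\,\gamma^\alpha}^c_1(\gamma_\alpha)_-.
$$
We show that $\mbE_SQ\in\mfm^4$. At $\eps=0$, the first claim of Lemma~\ref{lemma:omega} identifies $\mbE_SQ$ with the error in Hermite's corrected trapezoidal rule, which is $O(u^5)$.

Write $S=\sum\eps^{g-1}S_g$, and let $S_g(V)$ be the derivative of $S_g$ along $V$. Put $J:=\cc{II\gamma^\mu}^c_0\gamma_\mu$ and $\operatorname{tr}(V_1,\ldots,V_n):=A^{\alpha\beta}\cc{\gamma_\alpha\gamma_\beta V_1\cdots V_n}^c_0$. Lemma~\ref{lemma:omega} and the closed topological recursion relations in genus zero and one give
\begin{align*}
S_1(V)&=\tfrac12\cc{VII}^c_0,\qquad S_1(\sT V)=0,\qquad S_2(\sT^2W)=\tfrac1{24}\operatorname{tr}(f),\\
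S_2(\sT W)&=-\tfrac16\cc{WIJ}^c_0-\cc{\sT W\,I}^c_1-\tfrac1{24}\operatorname{tr}(f'),\\
2S_3(\sT^2W)&=\tfrac1{12}\cc{WJJ}^c_0+\cc{\sT W\,J}^c_1+\tfrac1{12}\operatorname{tr}(f,f).
\end{align*}
Since $S_1(\sT V)=0$, the only monomials of degree at most three that remain in $\mbE_SQ$ are the following, with these coefficients:
\begin{align*}
\eps u^2&:\quad\tfrac16S_1(W)-\tfrac1{12}\cc{WII}^c_0,\\
\eps^2\nu&:\quad-4S_2(\sT^2W)+\tfrac16\operatorname{tr}(f),\\
\eps^2u&:\quad S_2(\sT^2W)'-S_2(\sT W)-\tfrac16\cc{WIJ}^c_0-\tfrac1{12}\operatorname{tr}(f')-\cc{\sT W\,I}^c_1,\\
\eps^3&:\quad2S_3(\sT^2W)-\tfrac1{12}\cc{WJJ}^c_0-\tfrac1{12}\operatorname{tr}(f,f)-\cc{\sT W\,J}^c_1.
\end{align*}
All four vanish. So $\mbE_\phi Q\in\mfm^4$ by Lemma~\ref{lemma:transfer}. The coefficient of $\eps^3$ in $\mbE_\phi Q$ gives~\eqref{eq:TRR3}, and the coefficient of $\eps^2\nu$ gives
\begin{align*}
\cc{\sT^2W}_2={}&\tfrac12\cc{\sT W\,\sigma}_1+\tfrac12\cc{\sT W}_1\cc{\sigma}_1+\tfrac1{24}A^{\alpha\beta}\cc{\gamma_\alpha\gamma_\beta}_0\\
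&-\tfrac1{12}\big(\cc{W\sigma\sigma}_0+2\cc{W\sigma}_0\cc{\sigma}_1+\cc{W}_1\cc{\sigma\sigma}_0\big).
\end{align*}
The same argument applied to $(\sT W)_--\frac12\sigma_-W_+$, whose image under $\mbE_S$ lies in $\mfm^2$, proves~\eqref{eq:TRR1} for every solution. Differentiating~\eqref{eq:TRR1} along $\sigma$ gives $\cc{\sT W\,\sigma}_1=\cc{W\sigma}_0\cc{\sigma}_1+\frac12\cc{W\sigma\sigma}_0$. Substituting these two identities, we obtain~\eqref{eq:TRR2}.
\end{proof}

\medskip

\section{Sharpness of the bound}\label{section:sharp}

\begin{proof}[Proof of Theorem~\ref{theorem:sharp}]
Suppose that such a relation exists. It amounts to polynomial identities in the Taylor coefficients of the initial condition, so it holds for solutions with coefficients in any commutative $\mbC$-algebra. We use the algebra $\mbC((\zeta^{-1}))[y,\eta]/(\eta^2)$. For an integer $e\ge0$, the function $\Psi(\lambda)+\eta\,\eps^{e-1}\Psi(\lambda+\eps y)$ satisfies~\eqref{eq:linear}, and its logarithm is the solution
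$$
\phi=S(\lambda)+\eta\,\eps^{e-1}H,\qquad H:=\exp\big(S(\lambda+\eps y)-S(\lambda)\big).
$$
We evaluate the relation at $t^*_*=0$. All the stable correlators that occur will lie in $\mbC[[\zeta^{-1}]][y,\eta]$, and we write $\equiv$ for congruence modulo $\zeta^{-1}$.

\medskip

The stable correlators of $S$ are combinations of closed correlators containing $f$. They vanish on the directions $\d/\d t^{r-1}_d$, and on the vector fields $\sT^j\gamma_\mu$ they and their $\lambda$-derivatives are $\equiv0$. The vector fields $\sT^j\gamma_\mu$ and $\sT^j\sigma$ defined by $\phi$ differ from those defined by $S$ by multiples of $\eta\,\d/\d t^{r-1}_d$. This changes no stable correlator, so we may use the operator $\sT$ defined by $S$.

Then Lemma~\ref{lemma:omega} shows that, with the coefficients of $\sT^jV$ held fixed, $\omega^{(n)}_{\sT^jV}(\lambda)$ is zero for $1\le n\le j$ and equals $\omega_V^{(n-j)}(\lambda)$ for $n>j$. We have $\omega_\sigma=\lambda$. At $t^*_*=0$, the function $\omega_{\gamma_\mu}$ is a multiple of $\zeta^{\mu+1}$ with $\mu+1<r$, so all its $\lambda$-derivatives are $\equiv0$. Consequently,
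$$
\log H\equiv0,\qquad(\sT^j\gamma_\mu)\log H\equiv0,\qquad(\sT^j\sigma)\log H\equiv\frac{\eps^jy^{j+1}}{(j+1)!},
$$
and the higher derivatives of $\log H$ along these vector fields are $\equiv0$. So a stable open correlator with an argument $\sT^j\gamma_\mu$ is $\equiv0$, and the other stable ones are
\begin{equation}\label{eq:test}
\cc{\sT^{j_1}\sigma\cdots\sT^{j_n}\sigma}_{g'}\equiv\eta\,\delta_{g',\,e+j_1+\dots+j_n}\prod_{s=1}^n\frac{y^{j_s+1}}{(j_s+1)!}.
\end{equation}
The closed correlators are constants that do not depend on $e$, $y$, or $\eta$.

\medskip

For $0\le l\le g-k$, take $W=\sT^l\sigma$ and $e=g-k-l$. The left-hand side of the relation becomes $\eta\,y^{k+l+1}/(k+l+1)!$. Closed correlators containing $W$ vanish, and $\eta^2=0$. So only monomials with a single open factor
$$
\cc{\sT^iW\;\sT^{j_1}\sigma\cdots\sT^{j_n}\sigma}_{g'}
$$
survive on the right. By~\eqref{eq:test}, such a factor contributes to $y^{k+l+1}$ exactly when $i+\sum j_s+n=k$ and $g'=g-n$. These conditions do not involve $l$. Since $g'<g$, they force $n\ge1$ and hence $i<k$. We obtain constants $\beta_i$ such that
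$$
\frac1{(k+l+1)!}=\sum_{i=0}^{k-1}\frac{\beta_i}{(i+l+1)!},\qquad0\le l\le g-k.
$$
In other words, the polynomial $\sum_{i<k}\beta_i(l+i+2)\cdots(l+k+1)$ in $l$, of degree at most $k$, takes the value $1$ at $g-k+1\ge k+1$ points. It is therefore identically $1$. But it vanishes at $l=-k-1$. This contradiction proves the theorem.
\end{proof}

\medskip

\end{document}
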